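\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\u{{\bf u}} \def\vv{{\bf v}} \def\y{{\bf y}} \def\z{{\bf z}}
\def\g{{\bf g}} \def\r{{\bf r}} \def\e{{\bf e}}
\def\V{{\bf V}} \def\Z{{\bf Z}}
\def\bd{\boldsymbol{\delta}} \def\br{\boldsymbol{\rho}}
\def\A{{\cal A}} \def\B{{\cal B}} \def\C{{\cal C}} \def\D{{\cal D}}
\def\E{{\cal E}} \def\F{{\cal F}} \def\cH{{\cal H}} \def\J{{\cal J}}
\def\cZ{{\cal Z}} \def\PP{\mathbb{P}}
\def\Dt{{\Delta t}} \def\dt{\partial_t}
\def\uh{\u_h^\Dt} \def\ph{p_h^\Dt}
\newcommand{\dn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Conservative local time stepping for parabolic equations without interface
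iterations: unconditional stability and optimal-order error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze an implicit local time stepping method for parabolic equations in mixed form that needs no iteration between the time grids. A discontinuous Galerkin step of degree $q$ is taken on the whole domain. It is then recomputed recursively, with halved steps, in nested windows outside which the flux is kept. Every face may have its own dyadic time grid, mass is conserved exactly, and the total size of the systems solved is less than twice the number of space-time unknowns. For every $q\ge0$ we prove that the method is contractive in $L^2$ and stable in the energy norm. No condition is placed on the step sizes, the number of levels, the shape or motion of the windows, or the contrast of the permeability. Velocity and pressure converge with the full order $q+1$ in time, also on non-matching spatial grids coupled by mortars. A localized estimate shows that a time step enters the error only through the solution near the region where it is used.
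\end{abstract}

\section{Introduction}

The space-time mortar mixed finite element method of Jayadharan, Kern, Vohral\'ik, and Yotov~\cite{JKVY} gives each subdomain its own spatial grid and its own time step. It conserves mass across the interfaces and is stable without a step size restriction. Two difficulties remain. First, the time grids are coupled implicitly, so the discrete solution is found by an interface iteration, every pass of which marches through all local time steps. Second, for asynchronous steps the error bound \cite[Theorem~5.1]{JKVY} contains the factors $\Dt^{-\frac12}$ and $h^{-\frac12}$ and involves only the largest step $\Dt$. It therefore does not show that small local steps pay off. What one wants from local time stepping is a method that is conservative and unconditionally stable, solves once per local step, and has an error of full order in the local step size.

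We show that such a method exists in every order. It takes one discontinuous Galerkin (DG) step on the whole domain and keeps the resulting flux outside a window. Inside the window it redoes the step as two half steps, and it treats each half step in the same way. No step is ever revisited. We prove that this one-pass recursion is \emph{contractive} in $L^2(\Omega)$ from one largest step to the next and stable in the energy norm, with a constant that depends \emph{only on the degree $q$} in time (Theorem~\ref{thm:stab}). The windows may be arbitrary nested subspaces of the velocity space. We then prove error estimates of order $q+1$ without negative powers of $h$ or $\Dt$ (Theorem~\ref{thm:err}). For regions $\Omega_i$ of arbitrary shape with steps $\Dt_i$, the temporal error is bounded by $\sum_i\Dt_i^{q+1}$ times norms of $\dt^{q+1}\u$ whose weights decay exponentially away from $\Omega_i$, on the scale $\max(h,\sqrt{\Dt_i})$ (Corollary~\ref{cor:local}).

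Earlier work falls into two groups. In the first, the time grids are coupled implicitly. This includes the finite difference and finite volume schemes of~\cite{ELV,FNWW}, the global-in-time domain decomposition methods of~\cite{HJJKR,Hoang,JKVY}, and the quasi-optimal space-time method of~\cite{DSS}. Stability then follows from an energy or inf--sup argument, but a coupled space-time system must be solved; see~\cite{BGKL} for a recent analysis of a coupling iteration. In the second group, a large step is taken first and then repeated locally. This is the principle of subcycling~\cite{BO}, of slowest-first multirate methods~\cite{GW}, and of the self-adjusting strategy of Savcenco, Hundsdorfer, and Verwer~\cite{SHV}. Keeping the flux on the boundary of the recomputed region is the windowing technique of reservoir simulation~\cite{MH}. A recursive flux-based scheme for hyperbolic problems is given by Delpopolo Carciopolo, Bonaventura, Scotti, and Formaggia~\cite{DBSF}. Our method is a mixed DG version of these ideas, and we claim no novelty for its principle. The difficulty in this group is stability. The $\theta$-method with one level of refinement is analyzed in~\cite{HS}, and limits on the linear stability of several classes of implicit multirate methods are described in~\cite{RLSWS}.

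We are not aware of an earlier proof of unconditional stability in the energy norm, uniform in the number of levels, for a one-pass conservative method of any order. The operators of different windows do not commute, so scalar stability functions do not decide the question. The proof rests on two observations. All the recomputation below a step is driven by a single vector, the DG jump of that step. Moreover, a certain quadratic form in this jump and in the accumulated flux correction is subadditive under bisection, whatever the window. Summing such a form over a dyadic tree is in the spirit of the Bellman function method~\cite{NTV}. The localization of the error uses exponential weights as in~\cite{CT}.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:method} defines the method. Stability is proved in Section~\ref{sec:stab} and the error estimates in Section~\ref{sec:err}. Section~\ref{sec:concl} states the limits of the results.

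\section{Setting}\label{sec:setting}

\subsection{Model problem}

On a bounded Lipschitz polytope $\Omega\subset\mathbb R^d$ we consider
\begin{equation}\label{pde}
\u=-K\nabla p,\qquad \dt p+\nabla\cdot\u=f\quad\text{in }\Omega\times(0,T),
\end{equation}
with $p=0$ on $\partial\Omega$, $p(0)=p_0\in L^2(\Omega)$, and $f\in L^2(0,T;L^2(\Omega))$. The permeability $K$ is symmetric, bounded, uniformly positive definite, and independent of time.

\subsection{Spatial discretization}

Let $\V_h\times W_h$ be finite element spaces on a mesh with elements $E$ of diameter $h_E\le h$, such that the elementwise divergence $B$ maps $\V_h$ into $W_h$. The examples we have in mind are the Raviart--Thomas and Brezzi--Douglas--Marini pairs~\cite{BF}, and the space of weakly continuous velocities of the mortar method on non-matching grids~\cite{ACWY,APWY}. Scalars carry the $L^2(\Omega)$ inner product $(\cdot,\cdot)$ and vectors the inner product $a(\u,\vv)=(K^{-1}\u,\vv)$. Both norms are written $\|\cdot\|$, and $\|\cdot\|_E$ is the restriction to $E$. The adjoint of $B$ is given by $a(B^*w,\vv)=(w,B\vv)$. Let $P_h$ be the $L^2$ projection onto $W_h$, let $f_h=P_hf$, and let $p_{h,0}\in W_h$ approximate $p_0$. The semidiscrete problem is
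\begin{equation}\label{semi}
\u_h=B^*p_h,\qquad \dt p_h+B\u_h=f_h,\qquad p_h(0)=p_{h,0}.
\end{equation}

\subsection{Basic notation}

Fix $q\ge0$ and put $n=q+1$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $q$. For a time interval $I=(a_I,b_I)$ of length $\tau_I$, we denote by $\|\cdot\|_I$ the $L^2(I)$ norm of $\|\cdot\|$, and by $\PP_q(I;X)$ the polynomials of degree at most $q$ with values in $X$. Functions on $I$ are extended by zero. For velocities we set
\[
\dn{\y}_I^2=\|\y\|_I^2+\tau_I\|B\y\|_I^2+\tau_I^2\|\dt\y\|_I^2 .
\]
On $\PP_q(I;\V_h)$ the last term is bounded by $C$ times the first.

The Radau projection $\Pi_I\varphi\in\PP_q$ agrees with $\varphi$ at $b_I^-$, and $\varphi-\Pi_I\varphi$ is orthogonal to $\PP_{q-1}$; see~\cite{Thomee}. By scaling,
\begin{equation}\label{radau-approx}
\|\varphi-\Pi_I\varphi\|_I\le C\tau_I\|\dt\varphi\|_I .
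\end{equation}
On $(0,1)$ we write $\Pi$, and we let
\begin{equation}\label{ell}
\ell(t)=\frac1{(n-1)!}\frac{d^{n-1}}{dt^{n-1}}\big[t^{n-1}(1-t)^n\big].
\end{equation}
This polynomial has degree $n$, satisfies $\ell(0)=1$ and $\ell(1)=0$, and is orthogonal to $\PP_{n-2}$. Consequently
\begin{equation}\label{ell-prop}
\int_0^1\ell'v=-v(0)\quad\forall\,v\in\PP_q,\qquad (1-\Pi)\PP_n={\rm span}\,\{\ell\}.
\end{equation}
Its affine image on $I$ is denoted by $\ell_I$.

\section{Local time stepping method}\label{sec:method}

\subsection{Time grids and windows}

Let $0=t^0<\dots<t^N=T$ be any partition, with largest step $\Dt$. Its intervals form the set $\D_0$. Repeated bisection gives the levels $\D_1,\dots,\D_L$, and $\D$ is the union of all levels. The left and right halves $I_1,I_2$ of $I$ are its children. To each $I\in\D$ we attach a subspace $\V_I\subset\V_h$, its \emph{window}, subject only to
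\begin{equation}\label{nested}
\V_I=\V_h\quad\text{for }I\in\D_0,\qquad \V_{I_1}=\V_{I_2}\subset\V_I .
\end{equation}
The choice $\V_I=\{0\}$ is allowed. We write $P_I$ for the $a$-orthogonal projection onto $\V_I$.

Windows usually come from local time grids. Suppose that the velocity unknowns are split into groups $F\in\F$, so that $\V_h=\bigoplus_F\V_F$ and $\vv=\sum_F\vv_F$, and that
\begin{equation}\label{split}
\sum_{F}\|\vv_F\|_E\le C_0\|\vv\|_E,\qquad \|B\vv\|_E\le C_0h_E^{-1}\|\vv\|_E\qquad\forall\,\vv\in\V_h,\ \forall\,E .
\end{equation}
For the standard pairs on shape-regular meshes, a group is a face or the interior of an element, and \eqref{split} follows by scaling. The same holds for discontinuous mortars whose cells are unions of faces of both adjacent grids, if the unknowns on each mortar cell form one group. Give each $F$ any partition of $(0,T)$ into $N_F$ intervals of $\D$. Call $F$ \emph{active} on $I$ if $I$ is a union of intervals of this partition. Then \eqref{nested} holds for
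\begin{equation}\label{grid-windows}
\V_I=\bigoplus_{F\text{ active on }I}\V_F .
\end{equation}
No relation between the grids of neighboring groups is required.

\subsection{The one-pass method}

Mass conservation assigns to each $\u\in L^2(0,T;\V_h)$ the pressure
\begin{equation}\label{pressure}
p[\u](t)=p_{h,0}+\int_0^t(f_h-B\u).
\end{equation}
The method starts from $\u=0$ and visits the intervals of $\D_0$ from left to right. To visit $I$ means to perform the step at $I$, then to visit $I_1$, and then to visit $I_2$ (if $I\notin\D_L$). The \emph{step at $I$} replaces $\u$ by $\u+\bd_I$, where $\bd_I\in\PP_q(I;\V_I)$ is such that the new $\u$ satisfies
\begin{equation}\label{method}
\int_I a(\u,\vv)-(\Pi_Ip[\u],B\vv)=0\qquad\forall\,\vv\in\PP_q(I;\V_I).
\end{equation}
The final flux is denoted by $\uh$, and $\ph=p[\uh]$.

Integration by parts shows that $p_I=\Pi_Ip[\u]$ satisfies
\[
\int_I(\dt p_I+B\u,w)+\big(p_I(a_I^+)-p[\u](a_I),w(a_I^+)\big)=\int_I(f,w)\qquad\forall\,w\in\PP_q(I;W_h).
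\]
Thus \eqref{method} is an ordinary mixed DG step, and a backward Euler step if $q=0$. It is posed only on the elements that support $\V_I$, and the inactive flux unknowns act as Neumann data.

\begin{proposition}[Conservation and cost]
For every element $E$ and all $0\le s<t\le T$, provided that $W_h$ contains the piecewise constants,
\[
\int_E\big(\ph(t)-\ph(s)\big)+\int_s^t\!\!\int_{\partial E}\uh\cdot{\bf n}=\int_s^t\!\!\int_Ef .
\]
For the windows \eqref{grid-windows}, each component $(\uh)_F$ is piecewise polynomial of degree $q$ on the grid of $F$, and
$\sum_{I\in\D}\dim\V_I<2\sum_FN_F\dim\V_F$.
\end{proposition}
\begin{proof}
The identity is \eqref{pressure} integrated over $E$. The component $F$ changes only in the steps in which $F$ is active. These are the nodes of $N$ full binary trees with $N_F$ leaves in total, so their number is $2N_F-N$.
\end{proof}

Since $\uh(t)\in\V_h$, the flux has the normal continuity of $\V_h$ at every instant.

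For the analysis we allow more general data. Put $\A\u(t)=\u(t)+B^*B\int_0^t\u$. The \emph{step at $I$ with datum $\r$} chooses $\bd_I\in\PP_q(I;\V_I)$ such that the new $\u$ satisfies
\begin{equation}\label{general}
P_I\Pi_I(\A\u-\r)=0 .
\end{equation}
The method \eqref{method} is the case $\r=B^*(p_{h,0}+\int_0^tf_h)$. We allow the datum to change from step to step. The result of any sequence of steps is linear in the data and the starting flux.

\section{Stability analysis}\label{sec:stab}

In this section we use only \eqref{nested} and the fact that $B$ is a linear map between finite-dimensional Hilbert spaces.

\subsection{A single step}

For $\y$ vanishing before $I$, let $b_I(\y,\vv)=\int_Ia(\Pi_I\A\y,\vv)$.

\begin{lemma}[Inf--sup condition for one step]\label{lem:step}
The step \eqref{general} is uniquely solvable, and
\begin{equation}\label{infsup}
\dn{\bd}_I\le C\sup_{0\ne\vv\in\PP_q(I;\V_I)}\frac{b_I(\bd,\vv)}{\dn{\vv}_I}\qquad\forall\,\bd\in\PP_q(I;\V_I).
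\end{equation}
\end{lemma}
\begin{proof}
Define $\J\phi=\Pi\int_0^t\phi$ on $\PP_q(0,1)$. If $y=\J\phi$, then $\int_0^t\phi=y-y(0)\ell$ by \eqref{ell-prop}. Hence $\J$ is injective, and $\int_0^1\phi\, y=\frac12(y(1)^2+y(0)^2)\ge0$. So $\J$ and all $1+x\J$, $x\ge0$, are invertible, which implies
\begin{equation}\label{resolvent}
\|(1+x\J)^{-1}\|\le C(1+x)^{-1},\qquad x\ge0 .
\end{equation}
Along an eigenvector of $\tau_IP_IB^*B|_{\V_I}$ with eigenvalue $x$, the operator $P_I\Pi_I\A$ acts as $1+x\J$, and $\dn{\cdot}_I^2$ is equivalent to $(1+x)\|\cdot\|_I^2$. Both claims follow.
\end{proof}

For $x>0$, let $\Phi\in\PP_n(0,1)$ solve $\Phi'+x\Pi\Phi=0$ with $\Phi(0)=1$. This is the Radau reconstruction~\cite{MN} of the scalar DG solution. Define the stability function $R$ and the jump function $\gamma$ by
\[
R(x)=\Phi(1),\qquad \Phi-\Pi\Phi=\gamma(x)\,\ell .
\]
One step is compared with two half steps through
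\[
\kappa(x)=\frac{\gamma(x)}{\gamma(2x)},\qquad D(x)=\frac{R(x)^2-R(2x)}{\gamma(2x)} .
\]
The equation reads $\Phi'+x\Phi=x\gamma\ell$, and its polynomial solution is $\Phi=\gamma\sum_i(-x)^{-i}\ell^{(i)}$. Evaluating at $0$ and using \eqref{ell} gives
\begin{equation}\label{gamma}
\frac1{\gamma(x)}=\sum_{i=0}^nc_ix^{-i},\qquad c_0=1,\quad \frac{c_{i+1}}{c_i}=\frac{n^2-i^2}{i+1}.
\end{equation}
Variation of constants and $n-1$ integrations by parts give the classical Pad\'e remainder
\begin{equation}\label{pade}
R=e^{-x}+(-1)^{n-1}\gamma\,\E,\qquad \E(x)=\frac{x^n}{(n-1)!}\int_0^1e^{-xs}s^n(1-s)^{n-1}\,ds ,
\end{equation}
and therefore
\begin{equation}\label{D}
D=(-1)^{n-1}\big[\kappa\,(R+e^{-x})\,\E(x)-\E(2x)\big].
\end{equation}
Here and below, an omitted argument is $x$. In particular, $R=e^{-x}+O(x^{2n})$ and $\gamma,D=O(x^n)$ as $x\to0$, while $R,D=O(1/x)$ and $\gamma\to1$ as $x\to\infty$.

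\begin{lemma}[Bounds for the scalar functions]\label{lem:scalar}
For all $n\ge1$ and $x>0$,
\begin{equation}\label{R-bound}
(1+2x)R^2+\gamma^2\le1 .
\end{equation}
If $n\ge2$ and $\Xi=(1+2x)(x+3)(x+6)/(5x^2)$, then
\begin{equation}\label{kD-bounds}
1-\kappa^2\ge\frac34\,\frac{n^2}{x+n^2},\qquad
\kappa^2R^2\le\frac18(1-\kappa^2),\qquad
\Xi D^2\le\frac25(1-\kappa^2).
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $y=\Pi\Phi$ satisfies $y'+\gamma\ell'+xy=0$, $y(0)=1-\gamma$, and $y(1)=R$. Testing with $2y$ and with $2ty'$, and using \eqref{ell-prop}, we get
\[
R^2+\gamma^2+2x\int_0^1y^2=1,\qquad x\Big(\int_0^1y^2-R^2\Big)=2\int_0^1t\,(y')^2\ge0 .
\]
This proves \eqref{R-bound}.

Let $n\ge2$. By \eqref{gamma}, $\gamma\le x/(x+n^2)$, and $\kappa$ is the mean of $2^{-i}$ under the probability weights $\gamma c_ix^{-i}$. Hence $\gamma\le\kappa\le(1+\gamma)/2$. This gives the first bound in \eqref{kD-bounds}, as well as $1-\gamma^2\le2(1-\kappa^2)$. The ratios $c_{i+1}/c_i$ increase with $n$, so Chebyshev's sum inequality shows that $\kappa$ is largest for $n=2$. With $Q=x^2+4x+6$, it follows that
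\begin{equation}\label{kappa}
\kappa\le\frac{x^2+2x+\frac32}{Q}\le\frac14\sqrt{1+2x},
\end{equation}
because $(1+2x)Q^2-16(x^2+2x+\frac32)^2=2x^5+x^4+12x^2+24x$. By \eqref{R-bound}, $\kappa^2R^2\le(1-\gamma^2)/16$, and the second bound follows.

We turn to the third bound. For $n=2$, the first inequality in \eqref{kappa} is an equality, $R=(6-2x)/Q$, $\gamma=x^2/Q$, and $D=x^2(x+\frac{21}2)/Q^2$. With $s=x^2$,
\[
20Q^4\big[\tfrac25(1-\kappa^2)-\Xi D^2\big]=9720+s\,(180s^2-3033s+21798)+x\,(24s^3-82s^2-573s+25056).
\]
The quadratic has negative discriminant. The cubic is positive, since its constant term dominates the negative terms for $s\le10$ and its leading term does so for $s\ge10$.

Let $n\ge3$. The substitution $r=xs$ in \eqref{pade} shows that $x\E(x)$ increases, so that $\E(x)\le2\E(2x)$. From $1-s\le e^{-s}$ we get
\[
0<\E(x)\le\frac{nx^n}{(x+n-1)^{n+1}}\le\frac1{n-1}\Big(\frac n{n+1}\Big)^{n+1}\le\frac1{e(n-1)} .
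\]
By \eqref{R-bound} and \eqref{kappa}, $\kappa(R+e^{-x})\le\frac12$. By \eqref{pade}, $R>0$ for $n=3$ and $R\ge-\frac18$ for $n\ge4$. Therefore \eqref{D} gives $|D|\le\Theta\,\E(2x)$, with $\Theta=1$ for $n=3$ and $\Theta=\frac54$ for $n\ge4$. In view of the first bound in \eqref{kD-bounds}, it suffices to show, with $y=1/x$, that
\begin{equation}\label{poly}
\Theta^2(1+\tfrac y2)(1+3y)(1+6y)(1+n^2y)\le3\big(1+\tfrac{n-1}2y\big)^{2n+2}.
\end{equation}
For $n=3$, the right side minus the left side is at least
\[
(2-24y^2+129y^4)+\tfrac y2\,(11-87y^2+336y^4),
\]
and both brackets have negative discriminant in $y^2$. For $n\ge4$, put $z=(n^2-1)y/10$. By Bernoulli's inequality, the right side of \eqref{poly} is at least $3(1+z)^{10}$. The left side is at most
\[
\tfrac{25}{16}(1+\tfrac z3)(1+2z)(1+4z)(1+11z)\le2+28z+125z^2+177z^3+46z^4\le3(1+z)^{10}.\qedhere
\]
\end{proof}

\subsection{Bisection of a step}\label{sec:bisect}

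We fix the constants
\[
(\alpha,\sigma_0,\sigma_1,\mu)=\big(2,\tfrac56,1,\tfrac65\big)\ \text{ if }q=0,\qquad
(\alpha,\sigma_0,\sigma_1,\mu)=\big(6,\tfrac35,\tfrac23,1\big)\ \text{ if }q\ge1,
\]
and set $\theta=x/(1+x)^2$ and $\beta_\sigma(x;d,j)=(1+\alpha/x)\,d^2-\sigma j^2$.

\begin{lemma}[Two-scale inequalities]\label{lem:two}
Let $x>0$, let $j,d_1,d_2\in\mathbb R$, and let
\begin{equation}\label{relations}
j_1=\kappa j,\qquad j_2=R\kappa j+\gamma d_1,\qquad d=Dj+Rd_1+d_2 .
\end{equation}
Then
\begin{subequations}\begin{align}
\beta_{\sigma_0}(2x;d,j)&\le\beta_{\sigma_0}(x;d_1,j_1)+\mu\,\beta_{\sigma_0}(x;d_2,j_2),\label{two-a}\\
\beta_{\sigma_1}(2x;d,j)+c\Big[\theta\,(j^2+d_1^2)+\frac{(d_1-d_2)^2}x\Big]&\le\beta_{\sigma_1}(x;d_1,j_1)+\beta_{\sigma_1}(x;d_2,j_2).\label{two-b}
\end{align}\end{subequations}
\end{lemma}
\begin{proof}
Put $Y=Dj+Rd_1$, $\nu=1+\alpha/x$, and $\omega=(1+2x/\alpha)\nu$. Completing the square in $d_2$ gives
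\begin{gather*}
\beta_\sigma(x;d_1,j_1)+\beta_\sigma(x;d_2,j_2)-\beta_\sigma(2x;d,j)=\frac\alpha{2x}\big(d_2-(1+2x/\alpha)Y\big)^2+G_\sigma,\\
G_\sigma=\nu d_1^2-\omega Y^2+\sigma(1-\kappa^2)j^2-\sigma j_2^2 .
\end{gather*}
The behavior of $R$ and $D$ at $0$ and $\infty$ implies $|(1+2x/\alpha)Y-d_1|\le C\frac x{1+x}(|j|+|d_1|)$. Hence \eqref{two-b} follows once we know that $G_{\sigma_1}\ge c\,\theta\,(j^2+d_1^2)$.

Let $q\ge1$ and $\sigma\in\{\frac35,\frac23\}$. Young's inequality gives
\[
\omega Y^2\le\nu(1+2x)R^2d_1^2+\Xi D^2j^2,\qquad \sigma j_2^2\le\gamma^2d_1^2+\frac\sigma{1-\sigma}\kappa^2R^2j^2 .
\]
Since $\sigma-\frac25-\frac{\sigma}{8(1-\sigma)}\ge\frac1{80}$, Lemma~\ref{lem:scalar} yields
\[
G_\sigma\ge\frac6x\big(1-(1+2x)R^2\big)d_1^2+\frac1{80}(1-\kappa^2)j^2 .
\]
The function $1-(1+2x)R^2$ is positive, equals $2x^2+O(x^3)$ near $0$, and tends to $1$ at infinity. With the first bound in \eqref{kD-bounds} we get $G_\sigma\ge c\,\theta\,(j^2+d_1^2)$, which proves both inequalities.

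Let $q=0$. Then $\gamma=x/(1+x)$, $R=1-\gamma$, $\kappa=(1+\gamma)/2$, $D=-R\gamma/2$, $\nu=(2-\gamma)/\gamma$, and $\omega=\nu/R$. With $k=j/2$,
\[
G_1=R\big[(2+\gamma)d_1^2+2(2-2\gamma-\gamma^2)d_1k+(2-2\gamma+2\gamma^2+\gamma^3)k^2\big].
\]
The form in brackets has determinant $6\gamma+2\gamma^2$ and positive trace at most $6$. So $G_1\ge R\gamma\,(d_1^2+k^2)$, and \eqref{two-b} holds because $R\gamma=\theta$. For \eqref{two-a}, note that $(1+1/x)^{-1}=\gamma\ge\frac7{6\omega}+\frac5{6\nu}$. The Cauchy--Schwarz inequality then gives $(1+1/x)d^2\le\frac67\omega Y^2+\frac65\nu d_2^2$. Hence the right side of \eqref{two-a} minus its left side is at least $G_1+\frac17\omega Y^2-\frac16(1-\kappa^2)j^2$, which equals
\[
R\Big[\Big(\frac{13}7+\gamma+\frac2{7\gamma}\Big)d_1^2+2\Big(\frac{12}7-\frac{13}7\gamma-\gamma^2\Big)d_1k+\Big(\frac32-\frac{79}{42}\gamma+\frac{13}7\gamma^2+\gamma^3\Big)k^2\Big].
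\]
For $0<\gamma<1$, the first parenthesis is at least $2.9$, the third is at least $1.02$, and the second is at most $\frac{12}7$ in modulus. As $2.9\cdot1.02>(\frac{12}7)^2$, the form is nonnegative.
\end{proof}

We now relate \eqref{relations} to the method. Suppose that the steps at $I$ and at all its descendants use one and the same datum $\br\in\PP_q(I;\V_h)$, and that $\u|_I\in\PP_q(I;\V_h)$ when $I$ is reached. We also allow an \emph{insertion} on one fixed level $m$, not coarser than that of $I$: whenever the visit of an interval $J\in\D_m$ has been completed, a given function $\z_J\in L^2(J;\V_J)$ is added to $\u$. General data and consistency errors will later be reduced to insertions.

Let $\u_I$ be the flux just after the step at $I$. Define the \emph{jump} $j_I\in W_h$ by $(1-\Pi_I)\big(-B\int_0^t\u_I\big)=j_I\ell_I$. Then \eqref{general} gives
\begin{equation}\label{residual}
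P_I(\A\u_I-\br)=-P_IB^*j_I\,\ell_I\quad\text{on }I .
\end{equation}
Let $\y_I$ be the sum of all corrections and insertions made on $I$ after the step at $I$, and put $\Z_I=\int_I\y_I\in\V_I$ and $d_I=-B\Z_I$. We use the same notation for the descendants of $I$.

Suppose that $I$ has children and is not on the insertion level, and abbreviate the index $I_k$ to $k=1,2$. Let $\psi_k(t)=-B\int_{a_I}^t(\u_k-\u_I)$ for $t\in I_k$, and let $t_*$ be the midpoint of $I$. By \eqref{nested} and \eqref{residual},
\begin{equation}\label{children}
\begin{gathered}
\bd_k=P_kB^*\Pi_k(\psi_k+j_I\ell_I),\qquad \dt\psi_k=-B\bd_k,\qquad j_k\ell_k=(1-\Pi_k)(\psi_k+j_I\ell_I),\\
\psi_1(a_I)=0,\qquad\psi_2(t_*)=\psi_1(t_*)+d_1,\qquad d_I=\psi_2(b_I)+d_2 .
\end{gathered}
\end{equation}
By induction, $\y_I$ is a linear function of $j_I$ and of the insertions inside $I$, and \eqref{children} defines it for every value $j_I\in W_h$. When there are no insertions we write $\y_I=\cH_Ij_I$. Finally, let
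\begin{gather*}
N_I(\y)^2=\Big\|B\!\int_I\y\Big\|^2+\frac\alpha{\tau_I}\Big\|\int_I\y\Big\|^2,\qquad \B_\sigma(I)=N_I(\y_I)^2-\sigma\|j_I\|^2,\\
S_I=\|\bd_1\|_{I_1}^2+\|\bd_2\|_{I_2}^2+\tau_I^{-1}\|\Z_1-\Z_2\|^2 .
\end{gather*}
The form $\B_\sigma$ does not refer to any window. This allows us to use a different eigenbasis at each bisection.

\begin{lemma}[Subadditivity under bisection]\label{lem:bisect}
In the situation of \eqref{children}, $\|\psi_k(t)\|\le C(\|j_I\|+\|d_1\|)$ for $t\in I_k$, and
\begin{subequations}\begin{align}
\B_{\sigma_0}(I)&\le\B_{\sigma_0}(I_1)+\mu\,\B_{\sigma_0}(I_2),\label{sub-a}\\
\B_{\sigma_1}(I)+c\,S_I&\le\B_{\sigma_1}(I_1)+\B_{\sigma_1}(I_2).\label{sub-b}
\end{align}\end{subequations}
\end{lemma}
\begin{proof}
Let $\tau=\tau_I/2$ and $\V'=\V_{I_1}=\V_{I_2}$. Take a singular value decomposition $\sqrt\tau B\e_i=\sqrt{x_i}\,w_i$ of $\sqrt\tau B|_{\V'}$, with $x_i>0$ and orthonormal $\e_i\in\V'$, $w_i\in W_h$. Since $\Z_I$, $\Z_k$, and $\bd_k(t)$ lie in $\V'$, all quantities split into contributions of the pairs $(\e_i,w_i)$, of the kernel of $B|_{\V'}$, and of $(B\V')^\perp$.

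In the kernel, $\bd_k=0$ and $\Z_I=\Z_1+\Z_2$, so both inequalities follow from the parallelogram law. In $(B\V')^\perp$, $\psi_k=0$ and $j_k=2^{-n}j_I$, so they follow from $(1+\mu)4^{-n}\le1$.

Fix a pair with $x=x_i$, and write $j,j_k,d,d_k,\psi_k$ for the components along $w_i$. Let $\Phi$ solve $\tau\Phi'+x\Pi_I\Phi=0$ on $I$ with initial value $s=j/\gamma(2x)$, so that $\Phi-\Pi_I\Phi=j\ell_I$. By \eqref{children}, $\Phi_k=\Phi+\psi_k$ satisfies
\[
\tau\Phi_k'+x\Pi_k\Phi_k=0,\qquad \Phi_k-\Pi_k\Phi_k=j_k\ell_k\quad\text{on }I_k .
\]
Its initial value is $s$ for $k=1$ and $Rs+d_1$ for $k=2$. Therefore
\[
j_1=\gamma s,\qquad j_2=\gamma\,(Rs+d_1),\qquad d=R\,(Rs+d_1)+d_2-R(2x)s,
\]
which is \eqref{relations}. The components of $\Z_I$ and $\Z_k$ along $\e_i$ are $-\sqrt{\tau/x}\,d$ and $-\sqrt{\tau/x}\,d_k$. So the pair contributes $\beta_\sigma(2x;d,j)$ to $\B_\sigma(I)$ and $\beta_\sigma(x;d_k,j_k)$ to $\B_\sigma(I_k)$. Applying \eqref{resolvent} to \eqref{children} for $k=1$ and then for $k=2$, we find that the pair contributes at most $C\theta\,(j^2+d_1^2)$ to $\|\bd_k\|_{I_k}^2$, and that $|\psi_k|\le C(|j|+|d_1|)$. Lemma~\ref{lem:two} completes the proof.
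\end{proof}

\subsection{Summation over the levels}

We measure a flux, together with the pressure it produces, by
\[
\tn{\y}_I^2=\|\y\|_I^2+\Big\|B\!\int_I\y\Big\|^2+\tau_I^{-1}\Big\|B\!\int_{a_I}^t\y\Big\|_I^2 .
\]
Clearly $N_I(\y)\le C\tn{\y}_I\le C\dn{\y}_I$.

\begin{lemma}[Bounds uniform in the number of levels]\label{lem:levels}
For all $I\in\D$ and $j\in W_h$,
\begin{equation}\label{homog}
N_I(\cH_Ij)^2\le\sigma_0\|j\|^2 .
\end{equation}
With an insertion on level $m$ and $\cZ_I^2=\sum_{J\in\D_m,\,J\subset I}\tn{\z_J}_J^2$, there holds
\begin{equation}\label{levels}
\tn{\y_I}_I\le C(\|j_I\|+\cZ_I).
\end{equation}
\end{lemma}
\begin{proof}
Without insertions, $\y_J=0$ and hence $\B_{\sigma_0}(J)\le0$ for $J\in\D_L$. Induction with \eqref{sub-a} gives \eqref{homog}.

Let $I\in\D_{m_0}$ and $M=\|j_I\|+\cZ_I$. All sums below run over subintervals $J$ of $I$. Suppose that, for some level $k$ with $m_0\le k\le m$,
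\begin{equation}\label{star}
N_J(\y_J)\le\sqrt{\sigma_0}\,\|j_J\|+C\cZ_J\qquad\forall\,J\in\D_k .
\end{equation}
Since $\sigma_0<\sigma_1$, this gives $\B_{\sigma_1}(J)\le-c\|j_J\|^2+C\cZ_J^2$. Summing \eqref{sub-b} over the coarser levels, we obtain
\begin{equation}\label{starstar}
N_I(\y_I)^2+\sum_{i<k}\sum_{J\in\D_i}S_J+\sum_{J\in\D_k}\|j_J\|^2\le CM^2 .
\end{equation}
For $k=m$, \eqref{star} follows from $\y_J=\cH_Jj_J+\z_J$ and \eqref{homog}. So \eqref{starstar} holds with $k=m$, for every interval of level at most $m$ in place of $I$ and every value of its jump. We apply it with jump zero and use linearity and \eqref{homog}. This proves \eqref{star}, and hence \eqref{starstar}, for all $m_0\le k\le m$, with constants independent of $k$.

We next bound $\|\y_I\|_I$. Let $\bd^i$ be the sum of the corrections of level $i$ inside $I$, and let $\y^k=\sum_{m_0<i\le k}\bd^i$. Then $\y_I=\y^k+\y_J$ on $J\in\D_k$, $k\le m$. Let $o_k$ be the $L^2(I)$ distance of $\y^k$ from the piecewise constants on $\D_k$. The Poincar\'e and inverse inequalities give $o_k\le C\sum_{m_0<i\le k}2^{i-k}\|\bd^i\|_I$. By Young's convolution inequality and \eqref{starstar}, $\sum_{k\le m}o_k^2\le CM^2$. Now expand $\y_I$ in the Haar basis down to level $m$. The mean contributes $\tau_I^{-1}\|\Z_I\|^2\le CM^2$. The coefficient on $J\in\D_k$, $k<m$, is that of $\y^k+\bd^{k+1}$ plus $\tau_J^{-1/2}(\Z_{J_1}-\Z_{J_2})$. The squares of these coefficients sum to at most $C\sum o_k^2+C\sum S_J\le CM^2$. The remainder has norm at most $o_m+(\sum_{\D_m}\|\y_J\|_J^2)^{1/2}$.

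For the pressure, let $\psi^k$ be the function composed of the $\psi_1,\psi_2$ that belong to the intervals of level $k$. On $J\in\D_m$,
\[
-B\int_{a_I}^t\y_I=\sum_{m_0\le k<m}\psi^k(t)-B\int_{a_J}^t\y_J .
\]
Lemma~\ref{lem:bisect}, with \eqref{star} and \eqref{starstar} on the levels $k$ and $k+1$, gives $\|\psi^k\|_I^2\le C2^{m_0-k}\tau_IM^2$. These norms are summable over $k$. Altogether,
\[
\tn{\y_I}_I^2\le CM^2+C\sum_{J\in\D_m}\tn{\y_J}_J^2 .
\]
For $m=L$ and $\z_J=0$ the last sum vanishes, so $\tn{\cH_Ij}_I\le C\|j\|$ for all $I$ and $j$. In general we use this bound in $\y_J=\cH_Jj_J+\z_J$ and apply \eqref{starstar} once more, which proves \eqref{levels}.
\end{proof}

\begin{lemma}[Non-polynomial data]\label{lem:data}
Let $I\in\D$ and $\r=\g+B^*\varphi$, with $\g\in H^1(I;\V_h)$ and $\varphi\in H^1(I;W_h)$. Start from $\u=0$ and visit $I$ with the datum $\r$, either performing or omitting the step at $I$ itself. The result satisfies
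\[
\tn{\u}_I\le CM,\qquad M=\|\g\|_I+\tau_I\|\dt\g\|_I+\tau_I^{-\frac12}\|\varphi\|_I+\tau_I^{\frac12}\|\dt\varphi\|_I .
\]
\end{lemma}
\begin{proof}
Let $m_0$ be the first level on which steps are performed, and let $\Pi^m$ be the piecewise Radau projection on level $m$. Put $\br^{m_0}=\Pi^{m_0}\r$ and $\br^m=(\Pi^m-\Pi^{m-1})\r$ for $m>m_0$. A step of level $k$ sees only $\Pi^k\r=\sum_{m\le k}\br^m$. Hence $\u=\sum_m\u^m$, where $\u^m$ is computed with the datum $0$ on the levels coarser than $m$ and with $\br^m$ on all the others.

By linearity, $\u^m$ is also the result of using the datum $0$ throughout, with an insertion on level $m$. Here $\z_J$ is the result of visiting $J$ alone, from $\u=0$, with the polynomial datum $\br^m|_J$. Thus $\z_J=\bd_J+\cH_Jj_J$ with $\|j_J\|\le C\dn{\bd_J}_J$, and \eqref{levels} gives $\tn{\z_J}_J\le C\dn{\bd_J}_J$. Write $\br^m=\g^m+B^*\varphi^m$, applying the same projections to $\g$ and $\varphi$. By \eqref{infsup},
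\[
\dn{\bd_J}_J\le C\big(\|\g^m\|_J+\tau_J^{-\frac12}\|\varphi^m\|_J\big).
\]
Now \eqref{radau-approx} and \eqref{levels} yield $\tn{\u^m}_I\le C2^{(m_0-m)/2}M$, and we sum over $m$.
\end{proof}

\subsection{Contractivity and stability with respect to data}

\begin{lemma}[Energy inequality for a largest step]\label{lem:macro}
Let $I\in\D_0$ and $s\in W_h$. Start from $\u=0$, visit $I$ with the datum $B^*s$, and then add $\z\in L^2(I;\V_h)$ to $\u$. The pressure $\pi(t)=s-B\int_{a_I}^t\u$ satisfies
\begin{equation}\label{macro}
\|\pi(b_I)\|^2+c\,\tn{\u}_I^2\le\|s\|^2+C\,\tn{\z}_I^2 .
\end{equation}
\end{lemma}
\begin{proof}
Take a singular value decomposition of $\sqrt{\tau_I}B$ on $\V_h$, with squared singular values $x_i>0$. The component of $\pi$ in $(B\V_h)^\perp$ is constant in time, and $j_I$ has no such component. For the other components, $j_i=\gamma(x_i)s_i$ and
\[
\pi_i(b_I)^2=(R(x_i)s_i+d_i)^2\le(1+x_i/\alpha)R(x_i)^2s_i^2+(1+\alpha/x_i)\,d_i^2 .
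\]
The last terms sum to at most $N_I(\cH_Ij_I+\z)^2$. By \eqref{homog}, this is at most $\sigma\|j_I\|^2+C\tn{\z}_I^2$, where $\sigma=(1+\sigma_0)/2<1$. By \eqref{R-bound},
\[
1-(1+x/\alpha)R^2-\sigma\gamma^2\ge xR^2+(1-\sigma)\gamma^2\ge c\,\frac x{1+x}.
\]
With $X^2=\sum_i\frac{x_i}{1+x_i}s_i^2$, we obtain $\|\pi(b_I)\|^2+cX^2\le\|s\|^2+C\tn{\z}_I^2$. Finally, \eqref{resolvent} gives $\dn{\bd_I}_I+\|j_I\|\le CX$, so that $\tn{\u}_I\le C(X+\tn{\z}_I)$ by \eqref{levels}.
\end{proof}

For a velocity--pressure pair we set
\[
\|(\u,p)\|_\star=\|\u\|_{(0,T)}+\max_{0\le k\le N}\|p(t^k)\|+T^{-\frac12}\|p\|_{(0,T)} .
\]

\begin{theorem}[Unconditional contractivity and stability]\label{thm:stab}
Let $q\ge0$, and let the windows satisfy \eqref{nested}. Then the method \eqref{method} is well defined. If $f=0$, then
\begin{equation}\label{contract}
\|\ph(t^k)\|^2+c\int_{t^{k-1}}^{t^k}\|\uh\|^2\le\|\ph(t^{k-1})\|^2,\qquad k=1,\dots,N .
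\end{equation}
More generally, let $\u$ be computed with the datum $\g+B^*(p_{h,0}+\int_0^tf_h)$, where $\g\in H^1(0,T;\V_h)$. The method itself is the case $\g=0$. Then
\begin{equation}\label{stab}
\|(\u,p[\u])\|_\star\le C\big(\|p_{h,0}\|+T^{\frac12}\|f_h\|_{(0,T)}+\|\g\|_{(0,T)}+\Dt\,\|\dt\g\|_{(0,T)}\big).
\end{equation}
The constants depend only on $q$.
\end{theorem}
\begin{proof}
Solvability is Lemma~\ref{lem:step}. Let $I\in\D_0$ and $s=p[\u](a_I)$. By linearity, $\u|_I$ is the flux of Lemma~\ref{lem:macro}, where $\z=\z_I$ is the result of visiting $I$, from zero, with the datum $\g+B^*\int_{a_I}^tf_h$. This proves \eqref{contract}. In general, Lemma~\ref{lem:data} gives
\[
\tn{\z_I}_I\le C\big(\|\g\|_I+\tau_I\|\dt\g\|_I+\tau_I^{\frac12}\|f_h\|_I\big).
\]
Since $p[\u]=\pi+\int_{a_I}^tf_h$ on $I$, \eqref{macro} implies
\[
\|p[\u](b_I)\|^2+c\,\tn{\u}_I^2\le\|p[\u](a_I)\|^2+C\tn{\z_I}_I^2+2\|p[\u](b_I)\|\int_I\|f_h\| .
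\]
Summation over $I$ and Young's inequality bound $\max_k\|p[\u](t^k)\|^2+\sum_I\tn{\u}_I^2$ by the square of the right side of \eqref{stab}. It remains to use $\|p[\u]\|_I\le\tau_I^{1/2}(\|s\|+\tn{\u}_I+\int_I\|f_h\|)$.
\end{proof}

We record one more consequence. Let $\u$ be computed with the datum $0$ and an insertion on level $m$. On each $I\in\D_0$, apply \eqref{macro} with $s=-B\int_0^{a_I}\u$ and with $\z$ equal to the function $\y_I$ that belongs to $j_I=0$. Summing over $I$ and using \eqref{levels} gives
\begin{equation}\label{insertion}
\Big\|\Big(\u,-B\!\int_0^t\u\Big)\Big\|_\star^2\le C\sum_{J\in\D_m}\tn{\z_J}_J^2 .
\end{equation}

\begin{remark}[Adaptive windows and other discretizations]
The bounds are uniform over all windows. They therefore also hold if the window of the children of $I$ is selected, by any rule, after the step at $I$ has been computed. They apply as well to a variable porosity and to two-point flux finite volume schemes, for which only the two inner products change.
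\end{remark}

\section{A priori error analysis}\label{sec:err}

\subsection{Localization of one step}

For $\y$ that is piecewise $H^1$ on $\D_L$, let $\C_I\y$ be the result of the step at $I$ with the datum $0$ and the starting flux $\y$. The linear map $\C_I$ fixes functions that vanish on $(0,b_I)$, and it annihilates $\PP_q(I;\V_I)$. By \eqref{infsup} and \eqref{radau-approx},
\begin{equation}\label{C-bound}
\dn{\C_I\y}_I\le C\dn{\y}_I\qquad\forall\,\y\in H^1(I;\V_h).
\end{equation}

In the rest of this subsection we assume \eqref{split} and \eqref{grid-windows}, and constants may also depend on $C_0$. Let $\F_E$ be the set of groups $F$ such that $\V_F$ does not vanish on $E$. Given $I$, join any two groups of $\F_E$ by an edge of length $\lambda_E=\min(1,h_E/\sqrt{\tau_I})$. Let $\varrho_I(F)\in[0,\infty]$ be the distance, in this graph, from $F$ to the set of groups whose time grid does not bisect $I$. For $0<\epsilon\le1$, put
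\[
w_F=e^{-\epsilon\varrho_I(F)},\qquad w_E=\max_{F\in\F_E}w_F,\qquad \dn{\y}_{I,w}^2=\sum_Ew_E^2\,\dn{\y}_{I,E}^2,
\]
where $\dn{\cdot}_{I,E}$ is the restriction of $\dn{\cdot}_I$ to $E$. The weight equals one where the local time step is at least $\tau_I$, and it decays exponentially into the region with smaller steps.

For numbers $(\chi_F)$, define $M_\chi\vv=\sum_F\chi_F\vv_F$. This map preserves every window. Suppose that $|\chi_F-\chi_E|\le\eta\lambda_E$ for all $F\in\F_E$ and some number $\chi_E$. Since $\lambda_E(1+\sqrt{\tau_I}/h_E)\le2$, \eqref{split} gives
\begin{equation}\label{mult}
\dn{(M_\chi-\chi_E)\y}_{I,E}\le C\eta\,\dn{\y}_{I,E}.
\end{equation}

\begin{lemma}[Weighted stability of one step]\label{lem:weight}
There is $\epsilon>0$, depending only on $q$ and $C_0$, such that $\dn{\C_I\y}_{I,w}\le C\dn{\y}_{I,w}$ for all $\y\in H^1(I;\V_h)$.
\end{lemma}
\begin{proof}
We have $\C_I\y=\y+\bd$, where $b_I(\bd,\vv)=-b_I(\y,\vv)$ for all $\vv\in\PP_q(I;\V_I)$. The form $b_I$ is a sum of element forms $b_{I,E}$, each bounded in $\dn{\cdot}_{I,E}$. Therefore
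\[
b_I(M_w\bd,\vv)=-b_I(\y,M_w\vv)+\sum_E\Big[b_{I,E}\big((M_w-w_E)\bd,\vv\big)-b_{I,E}\big(\bd,(M_w-w_E)\vv\big)\Big].
\]
For $F\in\F_E$ we have $|w_F-w_E|\le\epsilon w_E\lambda_E$. So \eqref{mult} and \eqref{infsup} give $\dn{M_w\bd}_I\le C\dn{\y}_{I,w}+C\epsilon\dn{\bd}_{I,w}$. By \eqref{mult} again, $\dn{\bd}_{I,w}\le\dn{M_w\bd}_I+C\epsilon\dn{\bd}_{I,w}$. For small $\epsilon$ the terms containing $\epsilon$ can be absorbed.
\end{proof}

We fix this $\epsilon$ from now on.

\subsection{A priori error estimate}

We compare the discrete solution with an arbitrary pair $(\u^*,p^*)\in H^1(0,T;\V_h\times W_h)$. With $\g=\u^*-B^*p^*$, its spatial consistency error is
\[
\eta_h=\|p_{h,0}-p^*(0)\|+T^{\frac12}\|f_h-\dt p^*-B\u^*\|_{(0,T)}+\|\g\|_{(0,T)}+\Dt\,\|\dt\g\|_{(0,T)} .
\]
For the semidiscrete solution \eqref{semi}, $\eta_h=0$.

\begin{theorem}[A priori error estimate]\label{thm:err}
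For arbitrary windows satisfying \eqref{nested}, and with $C$ depending only on $q$,
\begin{equation}\label{err-global}
\|(\uh-\u^*,\ph-p^*)\|_\star\le C\eta_h+C\Big(\sum_{I\in\D_0}\ \inf_{\vv\in\PP_q(I;\V_h)}\dn{\u^*-\vv}_I^2\Big)^{\frac12}.
\end{equation}
Under \eqref{split} and \eqref{grid-windows}, and with $C$ depending only on $q$ and $C_0$,
\begin{equation}\label{err-local}
\|(\uh-\u^*,\ph-p^*)\|_\star\le C\eta_h+C\sum_{m=0}^L\Big(\sum_{I\in\D_m}\ \inf_{\vv\in\PP_q(I;\V_h)}\dn{\u^*-\vv}_{I,w}^2\Big)^{\frac12}.
\end{equation}
\end{theorem}
\begin{proof}
The datum of the method can be written as
\[
\A\u^*-\g+B^*\Big(p_{h,0}-p^*(0)+\int_0^t(f_h-\dt p^*-B\u^*)\Big).
\]
By linearity and Theorem~\ref{thm:stab}, the terms after $\A\u^*$ contribute at most $C\eta_h$ to the error. With the datum $\A\u^*$, the difference $\u^*-\u$ starts at $\u^*$, and the step at $I$ applies $\C_I$ to it. It remains to bound $\|(\e,-B\int_0^t\e)\|_\star$, where $\e$ is obtained by applying all the $\C_I$ to $\u^*$ in the order of the steps.

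For each $I\notin\D_L$, choose a linear map $M_I:\V_h\to\V_{I_1}$, and let $M_I=0$ for $I\in\D_L$. Define functions on $I$ with values in $\V_I$ recursively by
\[
\vv_I=\u^*|_I\ \ (I\in\D_0),\qquad \e_I=(1-M_I)\,\C_I\vv_I,\qquad \vv_{I_k}=(M_I\C_I\vv_I)|_{I_k}.
\]
Let $\C_{>I}$ be the product of the steps that follow the step at $I$, and let $\C_{\ge I}=\C_{>I}\C_I$. The steps strictly between those at $I$ and at $I_k$ concern intervals to the left of $I_k$, so they fix $\vv_{I_k}$. Hence
\[
\C_{\ge I}\vv_I=\C_{>I}\e_I+\C_{\ge I_1}\vv_{I_1}+\C_{\ge I_2}\vv_{I_2}.
\]
For the same reason $\e=\sum_{I\in\D_0}\C_{\ge I}\vv_I$, and so $\e=\sum_m\sum_{I\in\D_m}\C_{>I}\e_I$.

For fixed $m$, the inner sum is the flux computed with the datum $0$ and an insertion on level $m$. The inserted function $\z_I$ is obtained by applying to $\e_I$ the steps at the descendants of $I$. Thus $\z_I-\e_I$ is the flux of Lemma~\ref{lem:data} for the datum $-\A\e_I=-\e_I-B^*(B\int_{a_I}^t\e_I)$, with the step at $I$ omitted. That lemma gives $\tn{\z_I}_I\le C\dn{\e_I}_I$. By \eqref{insertion},
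\begin{equation}\label{err-abstract}
\Big\|\Big(\e,-B\!\int_0^t\e\Big)\Big\|_\star\le C\sum_{m=0}^L\Big(\sum_{I\in\D_m}\dn{\e_I}_I^2\Big)^{\frac12}.
\end{equation}

If all $M_I=0$, only level $0$ contributes, and $\e_I=\C_I(\u^*|_I-\vv)$ for every $\vv\in\PP_q(I;\V_h)$. So \eqref{C-bound} proves \eqref{err-global}.

For \eqref{err-local}, let $M_I$ be the multiplier with the factors $\min(1,\varrho_I(F))$. These vanish for the groups that are inactive on the children of $I$, as required. On an element where $1-M_I$ is nonzero we have $w_E\ge e^{-1}$. Hence \eqref{mult} gives $\dn{\e_I}_I\le C\dn{\C_I\vv_I}_{I,w}$. Let $M_\chi$ be the product of the $M_J$ over the ancestors $J\supsetneq I$. It maps $\V_h$ into $\V_I$, and $\vv_I-M_\chi\u^*|_I\in\PP_q(I;\V_I)$ by induction. Therefore
\[
\C_I\vv_I=\C_IM_\chi(\u^*|_I-\vv)\qquad\forall\,\vv\in\PP_q(I;\V_h).
\]
The factors $\chi_F$ lie in $[0,1]$, and on $\F_E$ they vary by at most $\min(1,\sum_Jh_E/\sqrt{\tau_J})\le C\lambda_E$. Lemma~\ref{lem:weight} and \eqref{mult} now give $\dn{\e_I}_I\le C\dn{\u^*-\vv}_{I,w}$, and \eqref{err-abstract} becomes \eqref{err-local}.
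\end{proof}

\subsection{Convergence rates}

If $\vv$ is the Taylor polynomial of $\u^*$ at $a_I$, then
\begin{equation}\label{taylor}
\dn{\u^*-\vv}_{I,E}^2\le C\tau_I^{2q+2}\int_I\big(\|\dt^{q+1}\u^*\|_E^2+\tau_I\|B\dt^{q+1}\u^*\|_E^2\big).
\end{equation}
In the two corollaries, $(\u,p)$ solves \eqref{pde} and is smooth enough for the right sides to be finite. The constants may also depend on $T$, $\Omega$, $K$, the spatial degrees, the shape regularity, and the constant in the mortar condition.

\begin{corollary}[Non-matching spatial grids]\label{cor:mortar}
Let $\V_h$ be the weakly continuous mortar velocity space, under the spatial mortar condition of~\cite{ACWY,APWY,JKVY}. Let $(\u^*,p^*)$ be the elliptic projection, defined at each time by $\u^*=B^*p^*$ and $B\u^*=P_h\nabla\cdot\u$, and take $p_{h,0}=p^*(0)$. Then, for all windows satisfying \eqref{nested},
\begin{align*}
\|(\u-\uh,p-\ph)\|_\star&\le\|(\u-\u^*,p-p^*)\|_\star+C\|\dt(p-p^*)\|_{(0,T)}\\
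&\quad+C\Dt^{q+1}\|\dt^{q+1}\nabla\cdot\u\|_{(0,T)} .
\end{align*}
\end{corollary}
\begin{proof}
The elliptic projection exists and satisfies $\|\u^*\|+\|B\u^*\|\le C\|\nabla\cdot\u\|$; see~\cite{ACWY,APWY} and \cite[Section~4.4]{JKVY}. It commutes with $\dt$, and $\eta_h=T^{1/2}\|\dt(P_hp-p^*)\|_{(0,T)}$. Apply \eqref{err-global} and \eqref{taylor}.
\end{proof}

The first two terms are the errors of the stationary mortar method. Asynchronous time stepping thus adds only a term of the full order $q+1$. The next result shows the gain from small local steps.

\begin{corollary}[Optimal order in the local time steps]\label{cor:local}
Use Raviart--Thomas elements of degree $k$ on a conforming shape-regular simplicial mesh, a uniform partition $\D_0$, and $p_{h,0}=P_hp_0$. Let $\Omega$ be divided into arbitrary unions of elements $\Omega_i$ with steps $\Dt_i=2^{-m_i}\Dt$, and let each group $F$ take the largest step of the elements that support it. Then
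\begin{align*}
\|(\u-\uh,p-\ph)\|_\star&\le Ch^{k+1}\big(\|\u\|_{H^1(0,T;H^{k+1}(\Omega))}+\|p\|_{L^\infty(0,T;H^{k+1}(\Omega))}\big)\\
&\quad+C\sum_i\Dt_i^{q+1}\,\big\|w_i\,(|\dt^{q+1}\u|+|\nabla\dt^{q+1}\u|)\big\|_{(0,T)},
\end{align*}
where $w_i=\exp\big(-\epsilon\,{\rm dist}(\cdot,\Omega_i)/\max(h,\sqrt{\Dt_i})\big)$. The constant does not depend on the number or shape of the $\Omega_i$, on the ratios $\Dt_i/\Dt_j$, or on the ratios $\Dt_i/h^2$.
\end{corollary}
\begin{proof}
Take $p^*=P_hp$ and $\u^*={\bf I}_h\u$, where ${\bf I}_h$ is the canonical interpolant~\cite{BF}. It satisfies
\[
B{\bf I}_h\vv=P_h\nabla\cdot\vv,\qquad \|\vv-{\bf I}_h\vv\|_E\le Ch_E^r|\vv|_{H^r(E)},\quad1\le r\le k+1 .
\]
The first two terms of $\eta_h$ vanish, and $\g$ is the $a$-orthogonal projection of ${\bf I}_h\u-\u$ onto $\V_h$. This accounts for the spatial terms.

Let $L=\max_im_i$ and $I\in\D_m$. A group whose grid does not bisect $I$ belongs to an element of some $\Omega_i$ with $\Dt_i\ge\tau_I$. Consecutive elements along a path in the graph touch, and $h_E\le\max(h,\sqrt{\tau_I})\lambda_E$. Hence $w_E\le e\sum_{i:\Dt_i\ge\tau_I}w_i$ on $E$. Insert this and \eqref{taylor} into \eqref{err-local}, and use the local bounds for ${\bf I}_h$ with $r=1$. For each $i$, the factors $(2^{-m}\Dt)^{q+1}$ with $m\ge m_i$ sum to at most $2\Dt_i^{q+1}$.
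\end{proof}

\section{Conclusions}\label{sec:concl}

Local conservation, unconditional stability, and full order in the local time step do not require an implicit coupling of the time grids. One recursive pass of ordinary DG steps achieves all three, for every degree and any number of levels, and the stability constant depends only on the degree.

The proof uses that $K$ is symmetric and independent of time and that the local grids are dyadic. We make no claim for advection, time-dependent coefficients, or nonlinear problems. The levels in \eqref{err-local} are summed in $\ell^1$, which exceeds the $\ell^2$ sum by at most a factor $\sqrt{L+1}$, and we do not know whether the $\ell^2$ bound holds uniformly in $L$. The work is theoretical, and a computational comparison with the iterative method of~\cite{JKVY} remains to be done.

\end{document}
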